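\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ber}{\mathcal{B}}
\newcommand{\Asq}{\mathcal{A}_{sq}}
\newcommand{\TV}{d_{TV}}
\newcommand{\domination}{\textsc{Domination}}
\newcommand{\topk}{\textsc{Top-K}}

\title{A short competitive analysis of the top-$K$ ranking problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the top-$K$ ranking problem, one must find the best $K$ of $n$ items from a fixed collection of noisy pairwise comparisons. For noise satisfying strong stochastic transitivity, Chen, Gopi, Mao and Schneider gave a linear time algorithm whose sample complexity on every instance is within a factor $O(\sqrt{n}\log n)$ of the optimum for that instance. They also showed that a factor $\Omega(\sqrt{n}/\log n)$ is unavoidable. We give short, elementary proofs of both statements. Our algorithm compares two items by the sign of a single sum, and its analysis is one Chernoff bound that is valid for all comparison probabilities. Our lower bound is one second moment computation. The proofs also improve the two bounds, to $O(\sqrt{n\log n})$ and $\Omega(\sqrt{n})$, and make the algorithm deterministic.
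\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Pairwise comparisons are a convenient way to collect preferences, whether the items are search results, films or players in a tournament. Often the purpose is to draw up a shortlist, and the order within the list does not matter. This leads to the top-$K$ ranking problem: every pair among $n$ items is compared $r$ times, the outcomes are noisy, and we want to recover the set of the $K$ best items with $r$ as small as possible.

The strong stochastic transitivity (SST) model assumes very little about the noise. It asks only that a better item be at least as likely as a worse item to beat any given opponent. The evidence separating two items may therefore be spread over all opponents or concentrated on a few. An algorithm tailored to the instance knows where to look, while a general algorithm does not. The \emph{competitive ratio} measures the cost of this ignorance. It is the largest factor by which the number of samples an algorithm needs exceeds the number needed by the best algorithm for the same instance.

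Chen, Gopi, Mao and Schneider \cite{CGMS} proved that the optimal competitive ratio is $\sqrt{n}$ up to logarithmic factors, and that it can be attained in linear time. In this paper we give a simpler proof of both halves of their theorem. The main step concerns their \emph{domination} problem, which asks which of two given items is better. Suppose that, against some opponent, there are $a$ rounds in which only the first item wins and $b$ rounds in which only the second wins. We let this opponent cast the vote
\[
\frac{(a-b)\,|a-b|}{a+b},
\]
and we add up the votes. An elementary inequality bounds each vote from below by a symmetric noise term of constant size plus a term that tracks the information this opponent carries. The $n$ noise terms add up to about $\sqrt{n}$, which accounts for the competitive ratio.

\subsection{Related Work}

Shah and Wainwright \cite{SW} analyzed the algorithm that ranks items by their number of wins, and showed that it is optimal in a minimax sense. The competitive analysis is due to Chen et al.\ \cite{CGMS}, and theirs is the only earlier proof of the theorem that we know of. We keep the outline of their argument. The domination problem, the use of rows $k$ and $k+1$ to bound the optimum, the reduction to selection in a tournament, and the idea of hiding about $\sqrt{n}$ informative columns among columns with distinct means all come from their paper. The closest precursor of our test is their sum of cubes algorithm, which they show to be competitive when the probabilities are bounded away from $0$ and $1$.

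The ingredients of our statistic are classical. The ratio $(a-b)^2/(a+b)$ is McNemar's statistic \cite{McN}, and Chan et al.\ \cite{CDVV} use the same normalization to test closeness of distributions. To test whether several effects share a sign, Gail and Simon \cite{GS} sum the squares of the positive and of the negative standardized effects separately and take the smaller sum; see Kim \cite{Kim} for recent work. Our statistic is the difference of two such sums.

Our lower bounds use two standard tools: Le Cam's two-point method (see \cite{Tsy}) and the second moment method for mixtures (see Ingster and Suslina \cite{IS}). A Gaussian relative of domination, testing a zero mean against the nonnegative orthant, is analyzed sharply by Wei et al.\ \cite{WWG}. Apart from textbook probability, the only result we use without proof is linear time selection, due to Blum et al.\ \cite{BFPRT}.

\section{Preliminaries and Problem Setup}\label{sec:prelim}

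We use the model of \cite{CGMS}. Write $[n]=\{1,\dots,n\}$, let $\Ber(p)$ be the Bernoulli distribution with mean $p$, and let $\bP_u$ be row $u$ of a matrix $\bP$. Inequalities between vectors are coordinatewise.

\begin{definition}
A matrix $\bP\in[0,1]^{n\times n}$ is SST if $\bP_1\ge\bP_2\ge\dots\ge\bP_n$ and $\bP_{u,v}+\bP_{v,u}=1$ for all $u,v\in[n]$.
\end{definition}

\begin{definition}
An instance of \topk\ is a triple $S=(n,k,\bP)$, where $1\le k<n$ and $\bP$ is SST. A uniformly random permutation $\pi$ gives the label $\pi(u)$ to the item of rank $u$. An algorithm with $r$ samples sees $n$, $k$ and bits
\[
X_{i,j,l}\sim\Ber\big(\bP_{\pi^{-1}(i),\pi^{-1}(j)}\big)\qquad (i,j\in[n],\ l\in[r]),
\]
which are independent given $\pi$. It succeeds if its output is $\{\pi(1),\dots,\pi(k)\}$.
\end{definition}

Let $r_{min}(S,A)$ be the least integer such that algorithm $A$ succeeds on $S$ with probability at least $3/4$ whenever it has that many samples or more. If there is no such integer, the value is $\infty$. Let $r_{min}(S)=\min_A r_{min}(S,A)$. This minimum ranges over all algorithms, including randomized ones and ones designed for $\bP$. In running times, arithmetic on integers of $O(\log(nr))$ bits has unit cost.

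Restricting the input to two rows gives the following problem.

\begin{definition}
An instance of \domination\ is a triple $(n,\bp,\bq)$, where $\bp,\bq\in[0,1]^n$ and $\bp\ge\bq$. An algorithm sees bits $X_{i,l},Y_{i,l}$ $(i\in[n],\ l\in[r])$ and must find a hidden uniform bit $B$. Given $B$, the observed bits are independent. If $B=0$, then $X_{i,l}\sim\Ber(p_i)$ and $Y_{i,l}\sim\Ber(q_i)$. If $B=1$, the roles of $\bp$ and $\bq$ are exchanged.
\end{definition}

\section{Main Results}\label{sec:result}

Our first result is the upper bound on the competitive ratio.

\begin{theorem}\label{thm:ub}
There is a deterministic algorithm $A$ for \topk, with worst-case running time $O(n^2r)$, such that every instance $S$ on $n$ items satisfies
\[
r_{min}(S,A)\le \big\lceil 1280\sqrt{n\ln n}\,\big\rceil\; r_{min}(S).
\]
\end{theorem}

Our second result is the lower bound, which holds for every value of $k$.

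\begin{theorem}\label{thm:lb}
Let $n\ge3$ and $1\le k<n$. For every algorithm $A$ for \topk, some instance $S=(n,k,\bP)$ with $r_{min}(S)<\infty$ satisfies
\[
r_{min}(S,A)\ge \frac{\lfloor\sqrt{n-2}\rfloor}{192}\; r_{min}(S).
\]
\end{theorem}

These imply the main results of \cite{CGMS} (Theorems 3.1 and 3.2 there), in which the factors are $O(\sqrt{n}\log n)$ and $\Omega(\sqrt{n}/\log n)$. We have not optimized the constants, and we do not close the remaining gap of $\sqrt{\log n}$.

\subsection{Main Techniques and Overview}

In Section~\ref{sec:instlb}, we measure the separation of rows $k$ and $k+1$ by a sum $\Delta$ of squared Hellinger distances. Exchanging the two items shows that every algorithm needs $\Omega(1/\Delta)$ samples.

Section~\ref{sec:dom} contains the main simplification. The general algorithm for \domination\ in \cite{CGMS} splits the samples into groups, looks for one decisive coordinate, and otherwise takes two rounds of majority votes. Its analysis treats concentrated and diffuse information separately, using Sanov's theorem, Fano's inequality and subadditivity of mutual information. We replace this with the inequality
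\begin{equation}\label{eq:key}
(G+D)\,|G+D|\ \ge\ G\,|G|+\tfrac12D^2\qquad(G\in\mathbb{R},\ D\ge0).
\end{equation}
It holds because $(G+D)|G+D|-G|G|=\int_G^{G+D}2|z|\,dz$, and among intervals of length $D$ the one centered at $0$ gives the smallest integral. Thus a signal $D$ raises the signed square by at least $D^2/2$, whatever the noise $G$ is. Strong and weak coordinates can then be treated alike.

In Section~\ref{sec:topk}, we use the resulting test as the comparator in an ordinary selection algorithm, which proves Theorem~\ref{thm:ub}. We skip every comparison whose answer already follows by transitivity, so no special selection algorithm has to be designed or analyzed.

In Section~\ref{sec:hard}, we prove Theorem~\ref{thm:lb} directly for \topk, with no reductions to or from \domination. We hide exactly one informative column in each of about $\sqrt{n}$ blocks. Every instance produced in this way is easy, so no conditioning is needed, and the likelihood ratio of the mixture factors over the blocks.

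\section{A lower bound on the sample complexity of top-$K$}\label{sec:instlb}

We first define the quantity that controls sample complexity.

\begin{definition}
For $p,q\in[0,1]$, let
\[
h(p,q)=\Big(\sqrt{p(1-q)}-\sqrt{q(1-p)}\Big)^2.
\]
For vectors, let $h(\bp,\bq)=\sum_i h(p_i,q_i)$. For $S=(n,k,\bP)$, let $\Delta(S)=h(\bP_k,\bP_{k+1})$.
\end{definition}

The number $h(p,q)$ is the squared Hellinger distance between $\Ber(p)\times\Ber(q)$ and $\Ber(q)\times\Ber(p)$, as defined in Appendix~\ref{app:prob}. Clearly $h(1-p,1-q)=h(p,q)$. The expression being squared is nondecreasing in $p$, nonincreasing in $q$, and nonnegative for $p\ge q$. Hence
\begin{equation}\label{eq:mono}
h(p',q')\ge h(p,q)\qquad\text{whenever } p'\ge p\ge q\ge q'.
\end{equation}

\begin{lemma}\label{lem:swap}
With $r$ samples, no algorithm succeeds on $S$ with probability greater than $\frac12+\sqrt{2r\Delta(S)}$. In particular, $r_{min}(S)\ge 1/(32\Delta(S))$.
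\end{lemma}

\begin{proof}
Fix $\pi$, and let $\pi'$ be $\pi$ with the values $i=\pi(k)$ and $j=\pi(k+1)$ exchanged. The matrix of means of the input under $\pi'$ is obtained from the one under $\pi$ in two steps: swap rows $i$ and $j$, and then swap columns $i$ and $j$.

The first step exchanges $n$ pairs of entries, with values $(\bP_{k,v},\bP_{k+1,v})$ for $v\in[n]$. The second exchanges $n$ pairs with values $(1-\bP_{k,v},1-\bP_{k+1,v})$, since the first step only reorders these pairs. Each entry is sampled $r$ times. By Fact~\ref{fact:hellinger}, each step therefore changes the law of the input by at most $\sqrt{2r\Delta(S)}$ in total variation.

The correct outputs for $\pi$ and $\pi'$ differ, so the two success probabilities sum to at most $1+2\sqrt{2r\Delta(S)}$. Averaging over $\pi$ proves the first claim. Success probability $3/4$ then requires $2r\Delta(S)\ge1/16$.
\end{proof}

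\section{Domination in the general regime}\label{sec:dom}

We now give the \emph{signed squares algorithm} $\Asq$ for \domination\ (Algorithm~\ref{alg:sq}). It runs in time $O(nr)$. The rounding in its last line only serves to keep the arithmetic in integers. Throughout this section, $0/0=0$.

\begin{algorithm}[ht]
\caption{The signed squares algorithm $\Asq$ for \domination}\label{alg:sq}
\begin{algorithmic}[1]
\FOR{$i=1$ to $n$}
\STATE $a_i=|\{l: X_{i,l}>Y_{i,l}\}|$ and $b_i=|\{l: X_{i,l}<Y_{i,l}\}|$
\STATE $Z_i=(a_i-b_i)\,|a_i-b_i|\,/\,(a_i+b_i)$
\ENDFOR
\STATE Output $B=0$ if $\sum_i\lfloor nZ_i\rfloor>0$, and $B=1$ otherwise.
\end{algorithmic}
\end{algorithm}

The analysis rests on the following estimate for one coordinate.

\begin{lemma}\label{lem:mgf}
Given $B=0$, for every $i\in[n]$ and $0\le\lambda\le\frac14$,
\[
\E\big[e^{-\lambda Z_i}\big]\le\exp\Big(3\lambda^2-\tfrac14\lambda r\,h(p_i,q_i)\Big).
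\]
\end{lemma}

\begin{proof}
Let $x=p_i(1-q_i)$ and $y=q_i(1-p_i)$, so that $x\ge y$. We may assume $x+y>0$, since otherwise $Z_i=0$ and $h(p_i,q_i)=0$. Put
\[
t=\frac{x-y}{x+y}\in[0,1],\qquad
d=\frac{(x-y)^2}{x+y}\ \ge\ \frac{(x-y)^2}{(\sqrt{x}+\sqrt{y})^2}=h(p_i,q_i).
\]

The difference $X_{i,l}-Y_{i,l}$ is $1$ with probability $x$, is $-1$ with probability $y$, and is $0$ otherwise. We can generate it by giving each round $l$, independently, one of three types:
\begin{itemize}
\item \emph{forced}, with probability $x-y$: the difference is $1$;
\item \emph{fair}, with probability $2y$: the difference is an independent uniform sign;
\item \emph{tied}, with probability $1-x-y$: the difference is $0$.
\end{itemize}
Let $D$ be the number of forced rounds, $N$ the number of untied rounds, and $G$ the sum of the signs in the fair rounds. Then $a_i-b_i=G+D$ and $a_i+b_i=N$. By \eqref{eq:key}, and then by $(D-tN)^2\ge0$,
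\begin{equation}\label{eq:split}
Z_i\ \ge\ \frac{G|G|}{N}+\frac{D^2}{2N}\ \ge\ \frac{G|G|}{N}+\Big(tD-\frac{t^2N}{2}\Big).
\end{equation}
(If $N=0$, all terms vanish.)

The first term on the right is noise. Given the types, $D$ and $N$ are fixed and $G$ is a sum of at most $N$ independent uniform signs. By symmetry and Fact~\ref{fact:signs},
\[
\E\big[e^{-\lambda G|G|/N}\,\big|\,\text{types}\big]=\E\big[\cosh(\lambda G^2/N)\,\big|\,\text{types}\big]\le e^{3\lambda^2}.
\]

The second term depends only on the types. It is a sum of $r$ independent copies of a variable $W$ that equals $t-t^2/2$, $-t^2/2$ or $0$ in a forced, fair or tied round respectively. Since $|W|\le t\le 1$, and $W=0$ in a tied round,
\[
\E[W]=t(x-y)-\frac{t^2(x+y)}{2}=\frac d2,\qquad \E[W^2]\le t^2(x+y)=d.
\]
Using $e^{-z}\le1-z+z^2$ for $|z|\le1$, together with $\lambda\le\frac14$, we get
\[
\E\big[e^{-\lambda W}\big]\le1-\frac{\lambda d}{2}+\lambda^2d\le e^{-\lambda d/4}.
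\]
Now apply \eqref{eq:split}, and average first over the signs and then over the types. This gives $\E[e^{-\lambda Z_i}]\le e^{3\lambda^2}e^{-\lambda rd/4}$, which proves the lemma because $d\ge h(p_i,q_i)$.
\end{proof}

\begin{theorem}\label{thm:dom}
Let $(n,\bp,\bq)$ be an instance of \domination, let $s\ge1/n$, and let $R=\max(\sqrt{ns},s)$. If $r\,h(\bp,\bq)\ge40R$, then for either value of $B$, the algorithm $\Asq$ errs with probability at most $e^{-2s}$.
\end{theorem}

\begin{proof}
Let $Z=\sum_iZ_i$. The algorithm outputs $0$ when $Z>1$ and outputs $1$ when $Z<-1$. Exchanging $X$ and $Y$ negates $Z$, so it suffices to bound $\Pr[Z\le1]$ given $B=0$. Take $\lambda=s/(4R)\le\frac14$. The $Z_i$ are independent, so Markov's inequality and Lemma~\ref{lem:mgf} give
\[
\Pr[Z\le1]\le\exp\Big(\lambda+3n\lambda^2-\tfrac14\lambda r\,h(\bp,\bq)\Big)
\le\exp\Big(\frac s4+\frac{3s}{16}-\frac{40s}{16}\Big)\le e^{-2s}.
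\]
The middle step uses $R^2\ge ns\ge1$.
\end{proof}

\section{Reducing top-$K$ to domination}\label{sec:topk}

Applying $\Asq$ to pairs of rows defines a tournament on the items, which need not be transitive. We show that ordinary selection can still be used. Blum et al.\ \cite{BFPRT} give a deterministic algorithm that finds the $k$th element of any total order on $n$ elements with $O(n)$ comparisons and $O(n)$ time. Another $n-1$ comparisons yield the set of the first $k$ elements. Call this procedure \textsc{Select}.

\begin{lemma}\label{lem:select}
There is a deterministic algorithm that, given $k$ and any tournament on $[n]$, queries $O(n)$ edges and uses $O(n^2)$ additional time. If the tournament has a set $U$ of $k$ vertices such that $i\to j$ for all $i\in U$ and $j\notin U$, then the algorithm outputs $U$.
\end{lemma}

\begin{proof}
Run \textsc{Select}, keeping a directed graph $\Gamma$ of the edges queried so far. When \textsc{Select} compares two vertices, check whether $\Gamma$ has a directed path from one to the other. If it has none, query the edge between them and add it to $\Gamma$. There is now such a path, and we answer that its starting vertex comes first.

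The graph $\Gamma$ stays acyclic, so at every moment the answers given so far agree with a total order, namely any topological order of $\Gamma$. Hence \textsc{Select} halts within its $O(n)$ bound. It follows that $\Gamma$ has $O(n)$ edges and that each path search takes $O(n)$ time.

If $U$ exists, then no edge of the final graph $\Gamma$ enters $U$ from outside, so some topological order lists $U$ first. Our run is the run of \textsc{Select} on this order, and its output is $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
For labels $i<j$, direct the edge from $i$ to $j$ if $\Asq$ outputs $0$ when given row $i$ of the input as $X$ and row $j$ as $Y$. Otherwise direct it from $j$ to $i$. The algorithm $A$ applies Lemma~\ref{lem:select} to this tournament, computing an edge only when it is queried. Its running time is $O(n)\cdot O(nr)+O(n^2)=O(n^2r)$.

We may assume $r_{min}(S)<\infty$. Let $r\ge1280\sqrt{n\ln n}\;r_{min}(S)$. Then $r\Delta(S)\ge40\sqrt{n\ln n}$ by Lemma~\ref{lem:swap}. Fix $\pi$ and ranks $u\le k<v$. Rows $\pi(u)$ and $\pi(v)$ form an input to \domination\ with vectors $\bP_u$ and $\bP_v$, up to a common reordering of coordinates. Since $\bP_u\ge\bP_k\ge\bP_{k+1}\ge\bP_v$, inequality \eqref{eq:mono} gives $h(\bP_u,\bP_v)\ge\Delta(S)$.

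By Theorem~\ref{thm:dom} with $s=\ln n\in[1/n,n]$, we have $\pi(u)\to\pi(v)$ except with probability at most $n^{-2}$. There are $k(n-k)\le n^2/4$ such pairs. With probability at least $3/4$ all of their edges are correct, and then $A$ outputs $\{\pi(1),\dots,\pi(k)\}$.
\end{proof}

\begin{remark}
For $0<\alpha\le\frac14$, take $s=\frac12\ln(n^2/(4\alpha))$ in this proof. It shows that the same algorithm fails with probability at most $\alpha$ once $r\Delta(S)\ge40\max(\sqrt{ns},s)$. The algorithm does not need to know $\alpha$.
\end{remark}

\section{Hardness of top-$K$}\label{sec:hard}

To prove Theorem~\ref{thm:lb}, we construct a family of instances, each of which can be solved with $O(n^2)$ samples. We then show that no single algorithm solves all of them unless it has $\Omega(n^{5/2})$ samples.

\subsection{A hard distribution for top-$K$}

Fix $n\ge3$ and $1\le k<n$, and set
\[
m=\lfloor\sqrt{n-2}\rfloor,\qquad \delta=\frac1{4n},\qquad \eps=\frac{\delta}{4\sqrt m}.
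\]
We begin with equally spaced items, except that ranks $k$ and $k+1$ are tied. Let $w_u=u$ for $u\le k$ and $w_u=u-1$ for $u>k$, and define
\[
\bP^{\emptyset}_{u,v}=\tfrac12+\delta(w_v-w_u)\in\big[\tfrac14,\tfrac34\big].
\]
For $T\subseteq[n]\setminus\{k,k+1\}$, obtain $\bP^T$ from $\bP^\emptyset$ by adding $\eps$ to entry $(k,v)$ and subtracting $\eps$ from entry $(v,k)$, for each $v\in T$.

The entries of $\bP^T$ lie in $[0,1]$ and satisfy $\bP^T_{u,v}+\bP^T_{v,u}=1$. Row $k$ exceeds row $k+1$ by $\eps$ on $T$ and equals it elsewhere. For $u\ne k$, row $u$ exceeds row $u+1$ by at least $\delta-2\eps\ge\delta/2$ in every column. So $\bP^T$ is SST, and $S_T=(n,k,\bP^T)$ is an instance of \topk.

Fix disjoint blocks $J_1,\dots,J_m\subseteq[n]\setminus\{k,k+1\}$, each of size $m$. The hard distribution $\mathcal{S}_{hard}$ is the law of $S_T$ when $T$ consists of one uniformly random element from each block, chosen independently. We first check that an algorithm that knows $T$ needs few samples.

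\begin{lemma}\label{lem:easy}
If $|T|=m$, then $r_{min}(S_T)\le768n^2$.
\end{lemma}

\begin{proof}
Sort the items in decreasing order of their row averages $\frac1{nr}\sum_{j,l}X_{i,j,l}$. Of the two items in positions $k$ and $k+1$, choose the one whose row has more wins against the items in the positions $T$. Output it together with the first $k-1$ items. Ties are broken arbitrarily.

Fix $\pi$. Each row average has variance at most $1/(4nr)$. By Chebyshev's inequality and a union bound, all $n$ averages differ from their means by less than $\delta/4$, except with probability at most $4/(r\delta^2)=64n^2/r$. In that event the sorted order is the true order, up to exchanging ranks $k$ and $k+1$. The output is then correct provided that
\[
V=\sum_{v\in T}\sum_{l=1}^r\big(X_{\pi(k),\pi(v),l}-X_{\pi(k+1),\pi(v),l}\big)
\]
is positive. Given only $\pi$, the variable $V$ has mean $rm\eps$ and variance at most $rm/2$, so $\Pr[V\le0]\le1/(2rm\eps^2)=128n^2/r$. The total failure probability is at most $192n^2/r$, which is at most $1/4$ for all $r\ge768n^2$.
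\end{proof}

\subsection{Proof of hardness}

It remains to show that, when $T$ is unknown, the samples resemble those of the tied instance $S_\emptyset$.

\begin{lemma}\label{lem:hard}
With $r=4mn^2$ samples, every algorithm succeeds with probability less than $3/4$ on an instance drawn from $\mathcal{S}_{hard}$.
\end{lemma}

\begin{proof}
Let $\E_0$ denote expectation over $(\pi,X)$ under $S_\emptyset$. Let $f(\pi,X)\in[0,1]$ be the probability, over the coins of the algorithm, that its output on $X$ is $\{\pi(1),\dots,\pi(k)\}$. Since $\Delta(S_\emptyset)=0$, Lemma~\ref{lem:swap} gives $\E_0[f]\le\frac12$.

Putting $v$ into $T$ changes only the law of the $2r$ bits $X_{\pi(k),\pi(v),l}$ and $X_{\pi(v),\pi(k),l}$. Let $L_v$ be the likelihood ratio of this change. The likelihood ratio of $S_T$ to $S_\emptyset$ is $\prod_{v\in T}L_v$, and its average over $T$ is
\[
L=\prod_{j=1}^m\Big(\frac1m\sum_{v\in J_j}L_v\Big).
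\]

Under $S_\emptyset$ and given $\pi$, the $L_v$ are independent and have mean $1$. For one bit with law $\Ber(p)$, where $p\in[\frac14,\frac34]$, the likelihood ratio of $\Ber(p\pm\eps)$ to $\Ber(p)$ has second moment $1+\eps^2/(p(1-p))\le1+16\eps^2/3$. Since $r\eps^2=1/64$,
\[
\E_0[L_v^2\mid\pi]\le\exp(32r\eps^2/3)=e^{1/6}<\tfrac65.
\]
Given $\pi$, the $m$ factors of $L$ are therefore independent, with mean $1$ and variance at most $1/(5m)$. Hence $\E_0[L]=1$ and
\[
\E_0[L^2]\le\Big(1+\frac1{5m}\Big)^m\le e^{1/5}<\tfrac54.
\]
By the Cauchy--Schwarz inequality, the success probability on $\mathcal{S}_{hard}$ is
\[
\E_0[fL]=\E_0[f]+\E_0\big[(f-\tfrac12)(L-1)\big]\le\tfrac12+\tfrac12\sqrt{\E_0[L^2]-1}<\tfrac34.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemma~\ref{lem:hard}, there is a set $T$ of size $m$ such that $A$, given $4mn^2$ samples, succeeds on $S_T$ with probability less than $3/4$. Together with Lemma~\ref{lem:easy}, this gives
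\[
r_{min}(S_T,A)>4mn^2=\frac m{192}\cdot768n^2\ge\frac m{192}\,r_{min}(S_T).\qedhere
\]
\end{proof}

\appendix
\section{Probability Preliminaries}\label{app:prob}

We prove the two standard facts used above. For distributions $\mu,\nu$ on a finite set, the total variation distance and the squared Hellinger distance are
\[
\TV(\mu,\nu)=\tfrac12\sum|\mu-\nu|,\qquad
H^2(\mu,\nu)=\tfrac12\sum\big(\sqrt\mu-\sqrt\nu\big)^2=1-\sum\sqrt{\mu\nu},
\]
where the sums run over the set.

\begin{fact}\label{fact:hellinger}
If $\mu=\prod_j\mu_j$ and $\nu=\prod_j\nu_j$, then $\TV(\mu,\nu)^2\le2\sum_jH^2(\mu_j,\nu_j)$.
\end{fact}

\begin{proof}
By Cauchy--Schwarz, $\TV(\mu,\nu)\le\frac12\|\sqrt\mu-\sqrt\nu\|_2\,\|\sqrt\mu+\sqrt\nu\|_2\le\sqrt2\,H(\mu,\nu)$. Also,
\[
H^2(\mu,\nu)=1-\prod_j\big(1-H^2(\mu_j,\nu_j)\big)\le\sum_jH^2(\mu_j,\nu_j).\qedhere
\]
\end{proof}

The second fact uses the comparison with Gaussian moments that is familiar from Khintchine's inequality.

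\begin{fact}\label{fact:signs}
If $G$ is a sum of at most $N$ independent uniform signs, $N\ge1$, and $0\le\lambda\le\frac14$, then $\E[\cosh(\lambda G^2/N)]\le e^{3\lambda^2}$.
\end{fact}

\begin{proof}
Let $g$ be a standard Gaussian. The odd moments of a uniform sign and of $g$ vanish, and the even moments of $g$ are at least $1$. Expanding $G^{2j}$ and replacing the signs by independent Gaussians thus gives $\E[G^{2j}]\le N^j\,\E[g^{2j}]$ for all $j\ge0$. The power series of $\cosh$ has nonnegative coefficients, and $\E[e^{\pm\lambda g^2}]=(1\mp2\lambda)^{-1/2}$. Therefore
\[
\E[\cosh(\lambda G^2/N)]\le\E[\cosh(\lambda g^2)]
=\frac{\sqrt{1+2\lambda}+\sqrt{1-2\lambda}}{2\sqrt{1-4\lambda^2}}
\le\frac1{\sqrt{1-4\lambda^2}}.
\]
Finally, $(1-4\lambda^2)^{-1}\le1+16\lambda^2/3\le e^{6\lambda^2}$ for $0\le\lambda\le\frac14$.
\end{proof}

\end{document}
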